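# THE STRENGTH OF ℵ₁-PRESERVING NONSTATIONARY IDEALS

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the Gitik–Shelah criterion for $\kappa$-complete forcing to preserve $\kappa$-presaturation. We then show that "GCH + $NS_\lambda$ is $\aleph_1$-preserving" is equiconsistent with an up-repeat point, for $\lambda$ inaccessible or the successor of a regular cardinal above $\aleph_2$. This is strictly stronger than the upper bounds stated by Gitik and Shelah, so their main theorem needs correction.

---

The main theorem of Gitik and Shelah [G-S, Theorem 2.2] has four parts. Two of them concern the whole nonstationary ideal:

- Part (2) derives a model of "GCH + $NS_\kappa$ is $\aleph_1$-preserving + $\kappa$ is inaccessible" from an $(\omega,\kappa^++1)$-repeat point.
- Part (4) derives a model of "GCH + $NS_{\mu^+}$ is $\aleph_1$-preserving", for regular $\mu$, from an $(\omega,\mu+1)$-repeat point.

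Our aim was a simpler proof of this theorem. **It cannot be proved at full strength: part (2), and part (4) for $\mu>\aleph_2$, fail unless their large cardinal hypotheses are inconsistent.** We show that their conclusions require an up-repeat point. The verification of $\aleph_1$-preservation in [G-S] is carried out only when the generic ultrapower gives $\kappa$ cofinality $\omega$. The obstruction arises in an omitted case, cofinality $\omega_1$.

Section 1 proves the preservation theorem [G-S, Proposition 1.11] in full, without its recursive construction of antichains. Section 2 proves the lower bound and determines the exact strength. The lower bound uses only standard facts about the core model. The matching upper bound uses Section 1 and Gitik's presaturated model [G1], as does [G-S, Theorem 2.1].

Parts (1) and (3) of [G-S, Theorem 2.2], on the restriction to cofinality $\omega$, are neither reproved nor contradicted here. The same goes for part (4) with $\mu\le\aleph_2$.

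**Notation.** $D$ is a normal filter on a regular uncountable $\lambda$, and $D^+$ is the forcing with its positive sets. For generic $G\subseteq D^+$, the ultrapower map is $j:V\to M$. When $M$ is well-founded we take it transitive. Then $j$ has critical point $\lambda$, $G=\{A:\lambda\in j(A)\}$, and $\mathcal P(\lambda)^V\subseteq M$.

$D^Q$ is the normal filter generated by $D$ in $V^Q$. $NS^\tau_\kappa$ is the nonstationary ideal restricted to cofinality $\tau$. Terms defined for filters also apply to their dual ideals. References to [G-S] are to the arXiv version.

## 1. Presaturation and Its Preservation

The notions and the first two facts go back to Baumgartner and Taylor [B-T]; see also [G-S, 1.1–1.5]. We include proofs.

**Definition 1.1.** $D$ is *$\kappa$-presaturated* if $D^+$ forces that the range of every sequence of ordinals of length $<\kappa$ is covered by a set in $V$ of $V$-cardinality at most $\lambda$. It is *$\kappa$-preserving* if it is precipitous and $D^+$ forces that $\kappa$ remains a cardinal.

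**Fact 1.2.** *Let $\aleph_1\le\kappa<\lambda$ and let $D$ be $\kappa$-presaturated. Then $M$ is well-founded and closed under sequences of length $<\kappa$ in $V[G]$. In particular, $D$ is $\kappa$-preserving.*

**Proof.** Let $\langle f_\alpha:\alpha<\theta\rangle\in V[G]$, with $\theta<\kappa$, be a sequence of ground model functions on $\lambda$. Fix a name for it and, in $V$, maximal antichains $I_\alpha$ deciding its terms. The members of these antichains that lie in $G$ are covered by a set $\mathcal Y\in V$ of size at most $\lambda$.

By normality, removing null sets makes the members of $I_\alpha\cap\mathcal Y$ pairwise disjoint. Glue the functions they decide into one function $g_\alpha$. Then $\langle g_\alpha:\alpha<\theta\rangle\in V$ and $[g_\alpha]=[f_\alpha]$ for all $\alpha$.

Since $G$ is closed under countable intersections taken in $V$, there is no descending $\omega$-sequence in $M$. The function $i\mapsto\langle g_\alpha(i):\alpha<\theta\rangle$ represents $\langle[f_\alpha]:\alpha<\theta\rangle$, which gives closure. Finally, $\kappa=j(\kappa)$ is a cardinal in $M$, and hence in $V[G]$. ∎

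**Fact 1.3.** *Let $2^\lambda=\lambda^+$ and $\aleph_1\le\kappa<\lambda$. If $D$ is not $\kappa$-presaturated, then some condition forces that an ordinal below $\kappa$ maps onto $(\lambda^+)^V$.*

**Proof.** Let $T$ force that $\langle\dot x_\alpha:\alpha<\theta\rangle$, with $\theta<\kappa$, has no cover as in Definition 1.1. For each positive $B\subseteq T$ there are more than $\lambda$ pairs $(\alpha,x)$ such that some extension of $B$ forces $\dot x_\alpha=x$.

There are $\lambda^+$ pairs $(B,\xi)$ with $B\subseteq T$ positive and $\xi<\lambda^+$. Recursively assign to each a previously unused pair $(\alpha,x)$ of this kind for $B$, and set $F(\alpha,x)=\xi$. Let $F$ be $0$ elsewhere. By density, $T$ forces that $\alpha\mapsto F(\alpha,\dot x_\alpha)$ is onto $(\lambda^+)^V$. ∎

For a forcing $Q$, let $R$ be the set of all functions $f$ into $Q$ with $\operatorname{dom}f\in D^+$. For $f\in R$, let $\dot T_f$ name the set $\{i\in\operatorname{dom}f:f(i)\in H\}$, where $H\subseteq Q$ is generic.

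**Proposition 1.4.** *Let $\kappa<\lambda$ be regular, and let $Q$ be a $\kappa$-complete forcing that keeps $\lambda$ regular. Assume*

$(*)$ *for every $f\in R$, some condition forces $\dot T_f\in(D^Q)^+$.*

*If $D$ is $\kappa$-presaturated, then $Q$ forces that $D^Q$ is $\kappa$-presaturated.*

**Remark.** The hypothesis $(*)^6_{D,K,Q}$ of [G-S, Proposition 1.11] implies $(*)$. Its clauses (f) and (d) strengthen any $f\in R$ pointwise, on a positive set, to a member $g$ of the family $K$. Clause (c) says that $\dot T_g$ is not forced to be null, and $\dot T_g\subseteq\dot T_f$ is forced.

The sets $\dot T_f$ come from [G-S]. The idea of interchanging the two forcings below is that of Kakuda [K] and of Foreman's duality theorem [F], which gives this equivalence for $\lambda$-c.c. $Q$.

**Proof.** The case $\kappa=\omega$ is trivial, so let $\kappa>\omega$. Applying $(*)$ to constant functions shows that $D^Q$ is forced to be proper.

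Say that $f$ extends $g$ in $R$ if, for $D$-almost all $i\in\operatorname{dom}f$, $g(i)$ is defined and $f(i)$ extends it. Thus $f$ and $g$ are compatible exactly when they have compatible values on a positive set. We show that $R$ is forcing equivalent to both $D^+*j(Q)$ and $Q*(D^Q)^+$.

For the first, send $f$ to $(\operatorname{dom}f,[f])$. By Łoś's theorem this map preserves order and incompatibility. Its range is dense, since the first coordinate of any condition can be strengthened to decide a function representing the second.

For the second, send $f$ to the Boolean value $e(f)$ of "$\dot T_f$ belongs to the generic filter on $(D^Q)^+$". This is nonzero by $(*)$. If $f$ extends $g$, then $\dot T_f\subseteq\dot T_g$ modulo $D$. If they are incompatible, then $\dot T_f\cap\dot T_g$ lies in a $D$-null set. So $e$ preserves order and incompatibility.

To see that $e$ has dense range, take a condition $(q,\dot A)$. For each $i$ for which it is possible, choose $f(i)$ extending $q$ and forcing $i\in\dot A$. Then $q\Vdash\dot A\subseteq\operatorname{dom}f$, so $f\in R$. It is forced that $\dot T_f\subseteq\dot A$, and that $\dot T_f\ne\emptyset$ implies $q\in H$. Hence $e(f)$ extends $(q,\dot A)$.

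Every extension by $Q*(D^Q)^+$ is therefore an extension of some $V[G]$ by $j(Q)$. By Fact 1.2, $j(Q)$ is $\kappa$-complete in $V[G]$. So every sequence of ordinals of length $<\kappa$ in the final model lies in $V[G]$, and is covered by a set in $V$ of size at most $\lambda$. ∎

**Corollary 1.5.** *Let $\kappa\le\mu<\lambda$ be regular, with $\lambda$ inaccessible, and let $Q=\operatorname{Col}(\mu,<\lambda)$. If $D$ is $\kappa$-presaturated, then so is $D^Q$. If $D$ is the club filter, then $D^Q$ is the club filter of $V^Q$.*

**Proof.** $Q$ is $\mu$-complete and $\lambda$-c.c. By the chain condition, the filter generated by $D$ is already normal, and a set forced to be null is forced to miss some fixed $C\in D$. This cannot happen to $\dot T_f$, since $f(i)\Vdash i\in\dot T_f$ for $i\in C\cap\operatorname{dom}f$. So $(*)$ holds. The chain condition also implies that every new club contains an old one. ∎

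## 2. The Strength of Cardinal Preserving Ideals

Let $\mathcal F=\langle\mathcal F(\nu,\xi):\xi<o(\nu)\rangle$ be a coherent sequence of normal measures. In particular, in the ultrapower by $\mathcal F(\kappa,\beta)$ the sequence at $\kappa$ is $\langle\mathcal F(\kappa,\xi):\xi<\beta\rangle$. The following notions are from [G1].

**Definition 2.0.**

(a) $\delta<o(\kappa)$ is an *up-repeat point* if each $A\in\mathcal F(\kappa,\delta)$ belongs to $\mathcal F(\kappa,\xi)$ for some $\xi>\delta$.

(b) $\alpha$ is an *$(\omega,\rho)$-repeat point* if $\operatorname{cf}\alpha=\omega$, $\alpha+\rho\le o(\kappa)$, and each $A\in\bigcap_{i<\rho}\mathcal F(\kappa,\alpha+i)$ belongs to $\bigcap_{i<\rho}\mathcal F(\kappa,\xi+i)$ for unboundedly many $\xi<\alpha$.

**Theorem 2.1.** *Let $\tau$ and $\kappa$ be regular uncountable cardinals with $(2^\tau)^+<\kappa$. If $NS^\tau_\kappa$ is $\aleph_1$-presaturated, then there is an inner model of GCH with an up-repeat point.*

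**Theorem 2.2.** *The following are equiconsistent over ZFC:*

1. *there is an up-repeat point;*
2. *GCH holds and $NS_\kappa$ is $\aleph_1$-preserving for some inaccessible $\kappa$;*
3. *GCH holds and $NS_{\mu^+}$ is $\aleph_1$-preserving for some regular $\mu>\aleph_2$;*
4. *GCH holds and $NS_{\mu^+}$ is $\mu$-preserving for some regular $\mu>\aleph_2$.*

**Proof from Theorem 2.1.** In each of (2)–(4), Fact 1.3 shows that the ideal is $\aleph_1$-presaturated. So is its restriction to cofinality $\omega_1$. The underlying cardinal exceeds $\aleph_3=(2^{\aleph_1})^+$, so Theorem 2.1 applies.

For the converse we quote Gitik's theorem [G1]: from an up-repeat point one obtains a model of GCH with an inaccessible $\kappa$ such that $NS_\kappa$ is $\kappa^+$-preserving. By Fact 1.3, $NS_\kappa$ is there $\mu$-presaturated for every regular uncountable $\mu<\kappa$. Fact 1.2 gives (2). For any regular $\mu$ with $\aleph_2<\mu<\kappa$, forcing with $\operatorname{Col}(\mu,<\kappa)$ preserves GCH and gives (3) and (4), by Corollary 1.5 and Fact 1.2. ∎

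We turn to Theorem 2.1. The plan is Gitik's [G1], [G2, Theorem 1.1 and Proposition 2.3]: take the least measure of the core model that a generic ultrapower can use, and reconstruct it inside that ultrapower.

Proposition 2.3 of [G2] assumes saturation and uses a short sequence that is *almost contained* in every ground model club. The new point here is that a small set which merely *meets* every such club is enough. At uncountable cofinality, $\aleph_1$-presaturation provides one. The next lemma finds it by a variant of the club guessing arguments in [G2, Proposition 2.1], [D-S] and [G-S2].

**Lemma 2.3.** *Under the hypotheses of Theorem 2.1, let $M$ be a generic ultrapower by $NS^\tau_\kappa$. There is $Y\in M$ such that*

- *$Y\subseteq\kappa$ and $|Y|^M\le\tau$;*
- *every member of $Y$ has cofinality greater than $\tau$;*
- *$Y$ meets every club of $\kappa$ that belongs to $V$.*

**Proof.** Since $j$ has critical point $\kappa$, the models $V$ and $M$ agree on cardinals and cofinalities below $\kappa$. In $M$ we have $\operatorname{cf}\kappa=\tau<|\kappa|$.

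Working in $M$, call $X\subseteq\kappa$ *full* if $|X|=\tau$, $X$ is cofinal in $\kappa$, and $X\cap z$ is cofinal in $z$ whenever $z\in X$ and $\operatorname{cf}z\le\tau$. For a successor $z$ this means that its predecessor is in $X$. In $M$, every subset of $\kappa$ of size at most $\tau$ is contained in a full set.

Suppose there is no such $Y$. In $V[G]$, choose full sets $X_n$ and clubs $C_n\in V$, for $n<\omega$, as follows. Start with any full $X_0$. Let $C_n$ be disjoint from $\{z\in X_n:\operatorname{cf}z>\tau\}$, and take a full set
$$X_{n+1}\supseteq X_n\cup\{\sup(C_n\cap z):z\in X_n\}.$$
By Fact 1.2, the sequence $\langle X_n,C_n:n<\omega\rangle$ belongs to $M$.

By presaturation, the $C_n$ all belong to a family in $V$ of at most $\kappa$ clubs. Its diagonal intersection is a club $C\in V$ such that each $C\setminus C_n$ is bounded. Since $\operatorname{cf}^M\kappa>\omega$, a tail of $C$ lies in $\bigcap_nC_n$. This tail has order type $\kappa$, while $|\bigcup_nX_n|^M=\tau$. So we can pick
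$$d\in\bigcap_nC_n\setminus\bigcup_nX_n.$$

Let $z_n$ be the least element of $X_n$ above $d$. Then $X_n\cap z_n\subseteq d$, so fullness gives $\operatorname{cf}z_n>\tau$. Hence $z_n\notin C_n$. Since $C_n$ is closed,
$$d\le\sup(C_n\cap z_n)<z_n.$$
This supremum belongs to $X_{n+1}$. Thus $z_{n+1}<z_n$ for every $n$, which is impossible. ∎

We use the following standard facts about Mitchell's core model; see [Mi1], [Mi2], and for (b) also [Mi-Sc].

**Fact 2.4.** *Assume there is no inner model with $o(\nu)=\nu^{++}$ for some $\nu$. The core model $\mathcal K$ is a definable inner model of GCH with a coherent sequence $\mathcal F$. The assumption and $\mathcal K$ are unchanged by set forcing. Moreover:*

(a) *Every elementary embedding $i:\mathcal K\to\mathcal K'$ into a transitive class is an iterated ultrapower of $\mathcal K$. In particular, if $i$ has critical point $\kappa$, then $\mathcal K$ and $\mathcal K'$ have the same subsets of $\kappa$, the ultrafilter $\{A\in\mathcal P(\kappa)\cap\mathcal K:\kappa\in i(A)\}$ is $\mathcal F(\kappa,\beta)$ for some $\beta<o(\kappa)$, and this ultrafilter is not in $\mathcal K'$.*

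(b) *(Weak covering.) If $\kappa\ge\aleph_2$ is a cardinal of $\mathcal K$, then $\operatorname{cf}((\kappa^+)^{\mathcal K})\ge|\kappa|$.*

**Proof of Theorem 2.1.** A model of GCH with $o(\nu)=\nu^{++}$ has an up-repeat point. Indeed, an index that is not an up-repeat point is the last index of a measure containing some particular subset of $\nu$, and there are only $\nu^+$ subsets. So we may make the assumption of Fact 2.4.

Let $S=\{\eta<\kappa:\operatorname{cf}\eta=\tau\}$ and $P=\mathcal P(\kappa)\cap\mathcal K$. By Fact 2.4(a), applied in $V[G]$, it is forced that $G\cap\mathcal K=\mathcal F(\kappa,\beta)$ for some $\beta$. Let $\beta$ be the least value forced by any condition, and put $U=\mathcal F(\kappa,\beta)$. Fix a generic $G$ with $G\cap\mathcal K=U$, with ultrapower $j:V\to M$. Then
$$\mathcal P(\kappa)\cap\mathcal K^M=P\qquad\text{and}\qquad U\notin\mathcal K^M.\tag{1}$$

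Suppose that $\beta$ is not an up-repeat point. We will show that $U\in\mathcal K^M$.

Choose $Z\in U$ that belongs to no $\mathcal F(\kappa,\xi)$ with $\xi>\beta$. For $\eta<\kappa$, let $\eta^*$ be the largest $\xi<o(\eta)$ with $Z\cap\eta\in\mathcal F(\eta,\xi)$, if there is a largest one. For $A\in P$ put
$$A^*=(A\cap Z)\cup\{\eta\in\kappa\setminus Z:\eta^*\text{ exists and }A\cap\eta\in\mathcal F(\eta,\eta^*)\}.$$
Disjoint sets have disjoint images under this operation. The operation belongs to $M$, since $Z,P\in M$ and $j(\mathcal F)$ agrees with $\mathcal F$ below $\kappa$.

**Claim 1.** *If $A\in U$, then $S\setminus A^*$ is nonstationary in $V$.*

**Proof.** We have $A^*\in U$, since $A\cap Z\subseteq A^*$. If $\beta<\xi<o(\kappa)$, then $\kappa\setminus Z\in\mathcal F(\kappa,\xi)$, and by coherence the ultrapower by $\mathcal F(\kappa,\xi)$ computes $\kappa^*=\beta$. So $A^*\in\mathcal F(\kappa,\xi)$ too. By the minimality of $\beta$, every condition forces $A^*$ into the generic filter. Hence $S\setminus A^*$ is not a condition. ∎

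The cardinal $2^\tau$ and its successor lie below $\kappa$, so they have the same values in $V$ and $M$. Weak covering in $M$ gives
$$\operatorname{cf}^M\big((\kappa^+)^{\mathcal K^M}\big)\ge|\kappa|^M>2^\tau.$$
In $\mathcal K^M$ the set $P$ has an enumeration of length $\kappa^+$. A $\kappa$-sequence of subsets of $\kappa$ is coded by one subset of $\kappa$, so (1) yields:

$(\dagger)$ Every subset of $P$ that lies in $M$ and has size at most $2^\tau$ there is contained in the range of a sequence $\langle A_i:i<\kappa\rangle\in\mathcal K\cap\mathcal K^M$ of members of $P$.

**Claim 2.** *$U\in M$.*

**Proof.** Take $Y$ from Lemma 2.3. In $M$, define $h:P\to\mathcal P(Y)$ by
$$h(A)=\{\nu\in Y:(S\cap\nu)\setminus A^*\text{ is nonstationary in }\nu\}.$$
We first show that
$$A\in U\text{ and }B\in P\setminus U\quad\Longrightarrow\quad h(A)\ne h(B).\tag{2}$$
By Claim 1 there is a club $C\in V$ with $C\cap S\subseteq A^*\cap(\kappa\setminus B)^*$. The limit points of $C$ form a club in $V$, so one of them, $\nu$, lies in $Y$. The club $C\cap\nu$ belongs to $M$ and witnesses $\nu\in h(A)$. Since $\operatorname{cf}^M\nu>\tau$, the set $C\cap S\cap\nu$ is stationary in $\nu$ in $M$. It is disjoint from $B^*$, so $\nu\notin h(B)$. This proves (2).

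In $M$, the function $h$ takes at most $2^\tau$ values. Choose a preimage of each, and cover these preimages by a sequence $\langle A_i:i<\kappa\rangle$ as in $(\dagger)$. The set $I=\{i<\kappa:A_i\in U\}$ belongs to $\mathcal K$, and hence to $M$. By (2),
$$U=\{A\in P:\exists i\in I\ \ h(A)=h(A_i)\}.$$
All parameters of this definition are in $M$. ∎

**Claim 3.** *In $M$, any countably many members of $U$ have a common element.*

**Proof.** Cover them by a sequence as in $(\dagger)$. In $\mathcal K$, take the diagonal intersection of those $A_i$ that lie in $U$. This set is in $U$, so it is unbounded in $\kappa$. Each of the given sets contains a tail of it. Since $\operatorname{cf}^M\kappa=\tau>\omega$, one tail is contained in all of them. ∎

By (1), $U$ is a $\mathcal K^M$-normal ultrafilter. By Claims 2 and 3, $M$ can form $\operatorname{Ult}(\mathcal K^M,U)$, and this ultrapower is well-founded. Its embedding has critical point $\kappa$ and derived ultrafilter $U$. Fact 2.4(a), applied in $M$, gives $U\in\mathcal K^M$. This contradicts (1), so $\beta$ is an up-repeat point. ∎

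It remains to check that an up-repeat point is strictly stronger than the hypotheses used in [G-S]. Repeat points are studied in [G1], and we claim no novelty for this comparison.

**Lemma 2.5.** *If $\delta$ is an up-repeat point at $\kappa$ and $\rho\le\kappa^+$, then there is an $(\omega,\rho+1)$-repeat point $\alpha$ with $\alpha+\rho<\delta$.*

**Proof.** Write $U_\xi=\mathcal F(\kappa,\xi)$, and let $N_\xi$ be the ultrapower by $U_\xi$. Let $\varepsilon\le o(\kappa)$ be least such that $U_\delta\subseteq\bigcup_{\delta<\xi<\varepsilon}U_\xi$.

Each $A\in U_\delta$ belongs to $U_\xi$ for cofinally many $\xi<\varepsilon$. To see this, given $\varepsilon'<\varepsilon$, intersect $A$ with a member of $U_\delta$ lying in no $U_\xi$ with $\delta<\xi<\varepsilon'$. Since the measures are distinct, $\varepsilon$ is a limit ordinal. Łoś's theorem now gives:

(R) A statement about $\kappa$, the measure sequence at $\kappa$ and a subset of $\kappa$ that holds in $N_\xi$ for all large $\xi<\varepsilon$ also holds in $N_\delta$.

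Say that $A\subseteq\kappa$ *occurs in* an interval $J$ if there is $\xi$ with $[\xi,\xi+\rho]\subseteq J$ and $A\in\bigcap_{i\le\rho}U_{\xi+i}$.

For $\zeta\le\varepsilon$ put $a_0(\zeta)=0$. Let $a_{n+1}(\zeta)$ be the least $a\in[a_n(\zeta),\zeta]$ such that every set occurring in $[a_n(\zeta),\zeta)$ occurs in $[a_n(\zeta),a)$. Let $a_\omega(\zeta)=\sup_na_n(\zeta)$, and write $a_n=a_n(\varepsilon)$ for $n\le\omega$. By induction on $n\le\omega$,
$$a_n\le\zeta\le\varepsilon\quad\Longrightarrow\quad a_n(\zeta)=a_n.$$
By coherence, $N_\zeta$ computes $a_n(o(\kappa))$ as $a_n(\zeta)$, for $\zeta<\varepsilon$.

Suppose $n<\omega$ and $a_n\le\delta$. If $A$ occurs in $[a_n,\varepsilon)$, then "$A$ occurs in $[a_n(o(\kappa)),o(\kappa))$" holds in $N_\xi$ for all large $\xi<\varepsilon$. By (R), $A$ occurs in $[a_n,\delta)$. Hence $a_{n+1}\le\delta$. It follows that $\alpha=a_\omega$ is at most $\delta$.

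Next suppose $i\le\kappa^+$ and $\alpha+i\le\delta$. Then "$a_\omega(o(\kappa))+i<o(\kappa)$" holds in $N_\xi$ whenever $\delta<\xi<\varepsilon$. The ordinal $i$ is either $\kappa^+$ or coded by a subset of $\kappa$, so (R) gives $\alpha+i<\delta$. By induction on $i$, we get $\alpha+\rho<\delta$.

Finally, let $A\in\bigcap_{i\le\rho}U_{\alpha+i}$. For each $n<\omega$ it occurs in $[a_n,\varepsilon)$, and hence in $[a_n,a_{n+1})$. So the $a_n$ increase strictly, $\operatorname{cf}\alpha=\omega$, and $\alpha$ is an $(\omega,\rho+1)$-repeat point. ∎

Consider the following two extensions of ZFC + GCH:

- $\mathsf T$ says that $NS_\kappa$ is $\aleph_1$-preserving for some regular $\kappa>\aleph_3$.
- $\mathsf H$ says that some $\nu$ carries an $(\omega,\nu^++1)$-repeat point, and that for every $\mu$ some $\nu>\mu$ carries an $(\omega,\mu+1)$-repeat point.

Thus $\mathsf H$ includes the hypotheses of parts (2) and (4) of [G-S, Theorem 2.2]. The conclusion of (2) implies $\mathsf T$, as does that of (4) when $\mu>\aleph_2$.

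**Corollary 2.6.** *$\mathsf T$ proves that $\mathsf H$ has a transitive set model. Consequently, a ZFC proof of part (2) of [G-S, Theorem 2.2], or of part (4) for $\mu>\aleph_2$, would yield a ZFC proof that its hypothesis is inconsistent.*

**Proof.** Assume $\mathsf T$. Fact 1.3 and Theorem 2.1, with $\tau=\aleph_1$, give an inner model $W$ of GCH with an up-repeat point $\delta$ at some cardinal $\bar\kappa$. The repeat points given by Lemma 2.5 remain repeat points in $N_\delta$. By Łoś's theorem they reflect to unboundedly many $\nu<\bar\kappa$. So $V_{\bar\kappa}^W$ is a model of $\mathsf H$.

If either relative consistency statement were provable, $\mathsf T$ would therefore prove its own consistency. By Gödel's second incompleteness theorem, $\mathsf T$ would be inconsistent. The same relative consistency statement would then refute the consistency of its hypothesis. ∎

**Remarks.**

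(1) Corollary 2.6 does not use Gitik's presaturated model. Its only substantial external input is Fact 2.4.

(2) The uncountability of $\tau$ is used to intersect countably many tails, in Lemma 2.3 and Claim 3. This is why the argument says nothing about $NS^{\aleph_0}_\kappa$.
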